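\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bL}{\mathbf{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}

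\title{Quantum simulation of noisy nonlinear dynamics at a cost polynomial in the signal-to-noise ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study quantum algorithms for $N$-dimensional stochastic differential equations with damping, additive noise and a sparse quadratic drift that preserves a Gaussian measure. For strong nonlinearities, the known algorithms with cost polylogarithmic in $N$ carry a factor that is exponential in the signal-to-noise ratio of the initial condition. Bravyi, Manson-Sawko, Zayats and Zhuk asked whether this factor can be removed. We remove it, for all times and all Reynolds numbers, whenever the noise lies below an inverse polynomial threshold. Above the threshold we replace it by a factor that does not depend on the initial condition. We also allow external forcing, and we show that a power of the inverse noise strength is unavoidable. The proof represents the solution as the position marginal of a bosonic Lindblad equation, designed so that its particle number satisfies a dimension-free moment bound.

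\vspace{10pt}
\noindent\textbf{MSC2020 subject classification:} 68Q12, 60H10, 81S22, 65C30\\
\textbf{Keywords:} Quantum algorithms, nonlinear stochastic differential equations, Lindblad equation, number operator, commutator estimate
\end{abstract}

\section{Introduction}

A quantum computer stores a vector with $N$ entries in $\log_2 N$ qubits, and it can solve many linear differential equations at a cost polynomial in $\log N$. For nonlinear equations, Leyton and Osborne~\cite{LO} achieved the same dependence on $N$ at a cost exponential in time. Liu et al.~\cite{Liu} used Carleman linearization to obtain polynomial dependence on time when the damping dominates the nonlinearity, that is, at small Reynolds number. Their method has since been refined in many directions, see for example~\cite{Krovi}.

At large Reynolds number there is an obstruction. An unstable flow separates nearby initial conditions exponentially fast, which no quantum circuit can do~\cite{CY,Liu,ACCK}. Indeed, the problem is PP-hard already for quadratic drifts that preserve norm and volume~\cite{BBZZZ}.

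Noise weakens this obstruction, because it erases small differences before they are amplified. Bravyi, Manson-Sawko, Zayats and Zhuk~\cite{BMZZ} considered the equation
\begin{equation}\label{eq:X}
 \dd X_i=\Big(-\lambda_iX_i+\sum_jb_{ij}X_j+\sum_{j,k}c_{ijk}X_jX_k+f_i\Big)\dd t+\sqrt q\,\dd W_i,\qquad i=1,\dots,N,
\end{equation}
with $f=0$, where the $X_i(0)$ are independent Gaussians with means $\xi_i$ and variances $q/(2\lambda_i)$. They expanded its Kolmogorov equation in Hermite polynomials and obtained an algorithm for arbitrarily strong sparse nonlinearities. Its cost is polynomial in $\log N$ and in the other parameters, except for a factor
\begin{equation}\label{eq:factor}
 \exp\big(C\|\xi\|_\lambda^2/q\big),\qquad \|\xi\|_\lambda^2:=\sum_i\lambda_i\xi_i^2 .
\end{equation}
Whether this factor can be removed is posed as an open question in~\cite[Sec.~1.2]{BMZZ}. The method was later extended to dense drifts~\cite{BBZZ} and to undamped equations~\cite{BBZZZ}. The latter work makes the number of qubits polynomial in the signal-to-noise ratio, but in all three works the running time is exponential in it. For data of unit size, a cost polylogarithmic in $N$ therefore requires $q\gtrsim1/\log\log N$, so that the noise in each single coordinate is almost as large as the whole signal.

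The factor~\eqref{eq:factor} arises because these algorithms encode a density or an observable \emph{linearly} in the amplitudes, and the initial density has an exponentially large $L^2$ norm with respect to the Gaussian equilibrium. We instead encode the law of $X$ as the distribution of a position measurement. For deterministic flows this is the Koopman--von Neumann representation~\cite{Joseph}. Leng, Ding, Chen and Lin~\cite{LDCL} observed that Lindblad equations with first order jump operators have Langevin diffusions as position marginals. Wu and Li~\cite{WL} gave a Lindblad representation of general diffusions together with a residual error estimate, but their constants depend on the dimension. The difficulty is to find a representation that stays within polynomially many qubits. An unstable flow creates ever finer oscillations in the wave function, and the Hermite degree, or particle number, can then grow exponentially in time.

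Our main contribution is a representation in which this growth is suppressed. Many Lindblad equations have the same position marginal. We use this freedom to add a friction that acts only on the momenta, is switched on only where the solution is much larger than the noise, and there dominates the stretching of the flow pointwise. The friction has the form of a Markovian feedback term~\cite{WM}, and it does not change the law of $X$. The central estimate concerns the commutator of the generator with the number operator. Dimension-free commutator estimates of this type are used for Kolmogorov equations with Gaussian invariant measure in~\cite{GP,GPP,BMZZ}, and moment inequalities for bosonic Lindblad equations appear in~\cite{GMR}. In the Kolmogorov equation the noise damps the $n$-th chaos at rate $n$, which absorbs the commutator. A trace preserving evolution has no such damping, and the friction takes its place.

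\subsection*{Statement of the main results}

We work with the class of drifts of~\cite{BMZZ}.

\begin{assumption}\label{ass:A}
We have $\lambda_i\geq\lambda>0$ for all $i$. The coefficients $c_{ijk}=c_{ikj}$ vanish unless $i,j,k$ are distinct, and
\[
 \lambda_ib_{ij}+\lambda_jb_{ji}=0,\qquad \lambda_ic_{ijk}+\lambda_jc_{jki}+\lambda_kc_{kij}=0,\qquad |c_{ijk}|\leq J .
\]
Every index lies in at most $s\geq1$ sets $\{i,j,k\}$ that carry a nonzero coefficient.
\end{assumption}

\begin{assumption}\label{ass:B}
An oracle, which may be called in superposition, returns for each index $i$ the number $\lambda_i$ and the positions and values of all nonzero coefficients involving $i$. The norms $\|\xi\|_\lambda$ and $\|f\|_\lambda$ are known. We have controlled access to unitaries, and to their inverses, that prepare the states proportional to $(\sqrt{\lambda_i}\xi_i)_i$ and $(\sqrt{\lambda_i}f_i)_i$.
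\end{assumption}

The last condition is automatic if $\xi$ and $f$ have few nonzero entries, as in~\cite{BMZZ}. The \emph{cost} of an algorithm is its total number of elementary gates and oracle calls. The relevant parameter is
\begin{equation}\label{eq:kappa}
 \kappa:=3sJ\sqrt{q/\lambda^3}.
\end{equation}
This is the Reynolds number formed with the amplitude $\sqrt{q/\lambda}$ of the noise. It does not involve $\xi$, $f$ or $b$.

\begin{theorem}[Simulation at polynomial cost]\label{thm:main}
Suppose that Assumptions~\ref{ass:A} and~\ref{ass:B} hold, let $u$ be a monomial of degree $d$, and let $T,\varepsilon>0$. Let $M\geq2$ be an upper bound for
\[
 \log N,\quad s,\quad J,\quad T,\quad \lambda^{\pm1},\quad \max_i\log\lambda_i,\quad q^{\pm1},\quad \|\xi\|_\lambda,\quad\|f\|_\lambda,\quad\varepsilon^{-1},
\]
and for the number and the moduli of the nonzero entries in each row of $b$. There are constants $C,c_0>0$, depending only on $d$, and a quantum algorithm that returns $\E[u(X(T))]$ up to an error $\varepsilon$ with probability at least $2/3$. Its cost is at most
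\begin{enumerate}[i.]
\item $M^C$, if $\kappa^2\log(NM)\leq c_0$;
\item $M^C\exp\big(C\zeta(\zeta+\sqrt{\log N})\big)$ with $\zeta=\kappa(1+\lambda T)$, for every value of $\kappa$.
\end{enumerate}
\end{theorem}

Part i.\ applies as soon as $q\lesssim\lambda^3/(s^2J^2\log(NM))$. The dependence on $1/q$ is then polynomial instead of exponential, with no restriction on the size of the data or on the stability of the flow. In part ii.\ the exponential factor is independent of the data and decreases with $q$. For bounded $s,J,\lambda^{\pm1},T$ it is $N^{o(1)}$, uniformly in $q\leq1$. The underlying result, Theorem~\ref{thm:sampling}, samples from the joint law of polynomially many coordinates and allows non-quadratic drifts.

\begin{theorem}[Lower bound, Example~\ref{ex:lower} below]\label{thm:lower}
There is a fixed drift on $\R^3$ satisfying Assumption~\ref{ass:A} with the following property. For every small $q$ there is $T\leq\log(1/q)$ such that any algorithm that estimates $\E[X_2(T)]$ up to $1/5$, for all $\|\xi\|_\lambda\leq4$, needs at least a constant times $q^{-3/10}$ calls to the unitary that prepares $\xi$.
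\end{theorem}

\begin{remark}
Even in case i., the noise in~\eqref{eq:X} can have Euclidean norm of order $\sqrt{qN/\lambda}$, exponentially larger than the signal. So $X$ need not be close to a deterministic trajectory. Case i.\ also contains the linear instances that are shown to be BQP-hard in~\cite[Thm.~2]{BMZZ}.
\end{remark}

\begin{remark}[What remains open]
We answer the question of~\cite{BMZZ} for weak noise, which is where~\eqref{eq:factor} is largest. We do not obtain a polynomial bound when $\kappa$ and $\|\xi\|_\lambda^2/q$ are both large. We also need every variable to occur in few nonlinear terms, as in~\cite{BMZZ}, while~\cite{BBZZ,BBZZZ} allow denser drifts.
\end{remark}

\subsection*{Structure of the paper}

In Section~\ref{sec:setup} we rescale the equation, derive the Lindblad generator and prove the commutator estimate. In Section~\ref{sec:algorithm} we truncate the particle number, build the circuit and prove Theorem~\ref{thm:main}. Section~\ref{sec:examples} treats undamped equations and the discrete nonlinear Schr\"odinger equation, and it contains the proof of Theorem~\ref{thm:lower}. Two standard estimates are proved in the appendix. Unless stated otherwise, $C$ and the constants in $\lesssim$ are universal and may change from line to line.

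\section{Functional analytic setup}\label{sec:setup}

\subsection{The rescaled equation}

We write $\mu$ for the standard Gaussian measure on $\R^N$ and for its density, and $\langle x\rangle=(1+|x|^2)^{1/2}$. Let $S^m$ be the class of smooth functions with $|\partial^\beta g|\leq C_\beta\langle x\rangle^{m-|\beta|}$ for all $\beta$. We study
\begin{equation}\label{eq:Y}
 \dd Y=\Big(-\Lambda Y+BY+F+\sum_{\tau\in\cT}v_\tau(Y)\Big)\dd t+\sqrt{2\Lambda}\,\dd W,\qquad Y_0\sim\mu(\cdot-y),
\end{equation}
on $[0,T]$. The matrix $B$ and the fields $v_\tau$ may depend on time, which we mostly suppress in the notation.

\begin{assumption}\label{ass:C}
The matrix $\Lambda$ is diagonal with entries $\Lambda_i\geq1$, and $B$ is antisymmetric. The family $\cT$ consists of sets of one, two or three indices, and each index $i$ lies in $d_i\leq s$ of them. Each $v_\tau$ is a vector field on $\R^\tau$ with components in $S^2$, and
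\[
 \dv v_\tau=0,\qquad x\cdot v_\tau(x)=0,\qquad s|\partial^\beta v_\tau(x)|\leq\kappa\langle x\rangle^{2-|\beta|}\quad\text{for }|\beta|\leq\beta_0 .
\]
Here $\kappa\geq0$, and $\beta_0$ is a sufficiently large universal integer. The number $M\geq2$ bounds $\log N$, $s$, $\kappa$, $T$, $|y|$, $|F|$, $\log\Lambda_i$, $|B_{ij}|$, $|\partial_tB_{ij}|$, $\langle x\rangle^{-2}|\partial_tv_\tau|$ and the number of nonzero entries in each row of $B$. We have oracle access as in Assumption~\ref{ass:B} to $\Lambda$, $B$, $\cT$, to the values of the $v_\tau$, and to the states proportional to $y$ and $F$.
\end{assumption}

The scalar product of the drift with $x$ is at most $F\cdot x$, so~\eqref{eq:Y} has a unique global solution. Its Kolmogorov operator is
\[
 \cK=\sum_i\Lambda_i(\partial_i^2-x_i\partial_i)+\Big(Bx+F+\sum_\tau v_\tau\Big)\cdot\nabla .
\]

\begin{lemma}\label{lem:rescale}
In the setting of Theorem~\ref{thm:main}, the process $Y_i(t)=\sqrt{2\lambda_i/q}\,X_i(t/\lambda)$ solves an equation~\eqref{eq:Y} on $[0,\lambda T]$. Assumption~\ref{ass:C} holds with $\kappa$ as in~\eqref{eq:kappa} and with $M^C$ in place of $M$.
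\end{lemma}

\begin{proof}
We have $\Lambda_i=\lambda_i/\lambda$, $|y|^2=2\|\xi\|_\lambda^2/q$ and $|F|^2=2\|f\|_\lambda^2/(q\lambda^2)$. The matrix $B_{ij}=\lambda^{-1}\lambda_ib_{ij}/\sqrt{\lambda_i\lambda_j}$ is antisymmetric, and $|B_{ij}|=\lambda^{-1}|b_{ij}b_{ji}|^{1/2}$. For $\tau=\{i,j,k\}$ we find
\[
 v_\tau(x)=(\gamma_ix_jx_k,\ \gamma_jx_kx_i,\ \gamma_kx_ix_j),\qquad
 \gamma_i=\frac{\sqrt{2q}}{\lambda}\,\frac{\lambda_ic_{ijk}}{\sqrt{\lambda_i\lambda_j\lambda_k}},
\]
and cyclically. This field is divergence free, and $x\cdot v_\tau=0$ because $\gamma_i+\gamma_j+\gamma_k=0$. Let $\lambda'$ be the median of $\lambda_i,\lambda_j,\lambda_k$. Two of the numbers $\lambda_ic_{ijk},\lambda_jc_{jki},\lambda_kc_{kij}$ have modulus at most $J\lambda'$, so the third has modulus at most $2J\lambda'$. Since $\sqrt{\lambda_i\lambda_j\lambda_k}\geq\sqrt\lambda\,\lambda'$, the three coefficients $\gamma$ are bounded in modulus by $3J\sqrt{q/\lambda^3}=\kappa/s$.
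\end{proof}

\subsection{Derivation of the Lindblad generator}

On $L^2(\R^N,\dd x)$ we consider
\[
 a_i=\partial_i+\frac{x_i}2,\qquad a_i^*=-\partial_i+\frac{x_i}2,\qquad n_\tau=\sum_{i\in\tau}a_i^*a_i,\qquad\cN=\sum_{i=1}^Na_i^*a_i .
\]
The number operator $\cN$ is diagonal in the basis of Hermite functions $|\mathbf n\rangle$, $\mathbf n\in\mathbb N_0^N$. Its kernel is spanned by the vacuum $\Omega=\sqrt\mu$, and
\begin{equation}\label{eq:count}
 \frac1s\sum_\tau n_\tau^k\leq\cN^k,\qquad k\geq1 .
\end{equation}
All operators below act on Schwartz functions, and operator inequalities are meant as inequalities of quadratic forms. Functions are identified with multiplication operators, and $\{\cdot,\cdot\}$ is the anticommutator.

Given an antisymmetric operator $G$ and jump operators $(L_\alpha)$, put $H=G-\frac12\sum_\alpha L_\alpha^*L_\alpha$. The associated \emph{Lindblad generator} and its predual are
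\[
 \cL O=H^*O+OH+\sum_\alpha L_\alpha^*OL_\alpha,\qquad \cL_*\rho=H\rho+\rho H^*+\sum_\alpha L_\alpha\rho L_\alpha^* .
\]
Equivalently, $\cL O=[O,G]+\frac12\sum_\alpha(L_\alpha^*[O,L_\alpha]+[L_\alpha^*,O]L_\alpha)$.

We need two building blocks. For a vector field $v$, the operator $G_v=-v\cdot\nabla-\frac12\dv v$ is antisymmetric, and $[\varphi,G_v]=v\cdot\nabla\varphi$ for functions $\varphi$. In particular,
\[
 G_{Bx}=\sum_{i,j}B_{ij}a_i^*a_j,\qquad G_F=\tfrac12\big(a(F)^*-a(F)\big),\quad\text{where } a(F)=\sum_iF_ia_i .
\]
Next, let $\cL_i^0$ be the generator of particle loss, which has $G=0$ and the single jump operator $\sqrt2a_i$. From $[\varphi,a_i]=[a_i^*,\varphi]=-\partial_i\varphi$ and $\cN a_i=a_i(\cN-1)$ we get, for every polynomial $p$,
\begin{equation}\label{eq:loss}
 \cL_i^0\varphi=\partial_i^2\varphi-x_i\partial_i\varphi,\qquad \cL_i^0\,p(\cN)=2a_i^*a_i\big(p(\cN-1)-p(\cN)\big).
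\end{equation}
We write $\cL_\tau^0=\sum_{i\in\tau}\cL_i^0$.

We now introduce the friction. Fix a smooth, nondecreasing and efficiently computable function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For a threshold $\theta\in[1,M^C]$, to be chosen in Section~\ref{sec:proof}, define on $\R^\tau$
\[
 h(x)=\kappa\,\chi(|x|/\theta)\,|x|\,x .
\]
The components of $h$ have $S^2$ seminorms $\lesssim\kappa$, uniformly in $\theta$. Since $r\mapsto\chi(r/\theta)r$ is nondecreasing, the Jacobian matrix of $h$, which is symmetric, satisfies
\begin{equation}\label{eq:convex}
 Dh(x)\geq\kappa\,\chi(|x|/\theta)\,|x|\,\mathrm{Id}.
\end{equation}

\begin{definition}
For $\tau\in\cT$ let $w=sv_\tau$. We write $\cL_\tau$ for the Lindblad generator with
\[
 G_\tau=G_{w+2h},\qquad L_{\tau,i}=\sqrt2\,(a_i+h_i),\quad i\in\tau,
\]
and we set
\begin{equation}\label{eq:L}
 \cL=\frac1s\sum_{\tau\in\cT}\cL_\tau+\sum_i\Lambda_i'\cL_i^0+[\,\cdot\,,G_{Bx+F}],\qquad\Lambda_i'=\Lambda_i-\frac{d_i}s\geq0 .
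\end{equation}
\end{definition}

The field $h$ enters twice, and the two contributions cancel on functions of the position.

\begin{lemma}\label{lem:generator}
We have $\cL_\tau=\cL_\tau^0+\cG_\tau$, where
\begin{equation}\label{eq:G}
 \cG_\tau O=[O,G_w]+\sum_{i\in\tau}\Big(-2\{\partial_i,Z_i\}+[x_i+h_i,Z_i]\Big),\qquad Z_i=[O,h_i].
\end{equation}
Consequently, $\cL\varphi=\cK\varphi$ for all $\varphi\in C_c^\infty(\R^N)$.
\end{lemma}

\begin{proof}
Note that $G_{2h}=\sum_i(a_i^*h_i-h_ia_i)$. We fix $i$ and drop it from the notation. The jump operator contributes
\[
 (a^*+h)[O,a+h]+[a^*+h,O](a+h)=\cL^0O+a^*Z-Za+h[O,a]+[a^*,O]h+[h,Z],
\]
and the transport term contributes
\[
 [O,a^*h-ha]=a^*Z-Za-h[O,a]-[a^*,O]h .
\]
The sum is $\cL^0O+2(a^*Z-Za)+[h,Z]$, and $2(a^*Z-Za)=-2\{\partial,Z\}+[x,Z]$. This proves~\eqref{eq:G}. If $O=\varphi$ is a function, then $Z_i=0$ and $\cG_\tau\varphi=sv_\tau\cdot\nabla\varphi$. The last claim now follows from~\eqref{eq:loss}.
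\end{proof}

\subsection{Operator bounds}

In the next two lemmas we fix $\tau$, work on $L^2(\R^\tau)$ and write $n=n_\tau=-\Delta+|x|^2/4-|\tau|/2$. We set
\[
 \omega=\kappa\theta+\kappa^2 .
\]
The commutator $[n^j,G_w]$ alone has size $\kappa n^{j+1/2}$, which is too large for Gronwall's lemma. The friction removes the extra half power.

\begin{lemma}[Commutator estimate]\label{lem:commutator}
For $1\leq j\leq10$ we have $\cG_\tau(n^j)\leq C\omega(1+n)^j$.
\end{lemma}

\begin{proof}
We use the classes $\Psi^m$ of Lemma~\ref{lem:calculus}, which count powers of $x$ and derivatives equally. We write $\equiv$ for equality modulo $(\kappa+\kappa^2)\Psi^{2j}$. By Lemma~\ref{lem:calculus}, such remainders are bounded as forms by $C\omega(1+n)^j$. Since $\dv w=0$ and $x\cdot w=0$,
\begin{align*}
 [n,G_w]&=2\sum_{i,k}(\partial_kw_i)\partial_k\partial_i+\Delta w\cdot\nabla\in\kappa\Psi^3,\\
 [n,h_i]&=-2\sum_k(\partial_kh_i)\partial_k-\Delta h_i\in\kappa\Psi^2 .
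\end{align*}
We expand the commutators with $n^j$ by the Leibniz rule, and we use that reordering the factors of a product changes it only by terms of lower degree. This gives
\[
 [n^j,G_w]\equiv2j\,n^{j-1}\sum_{i,k}(\partial_kw_i)\partial_k\partial_i .
\]
It also shows that $Z_i=[n^j,h_i]$ lies in $\kappa\Psi^{2j}$ and equals $-2jn^{j-1}\sum_k(\partial_kh_i)\partial_k$ modulo $\kappa\Psi^{2j-1}$. Commutators with functions in $S^2$ do not raise the degree. Therefore
\[
 [x_i+h_i,Z_i]\equiv0,\qquad-2\sum_i\{\partial_i,Z_i\}\equiv8j\,n^{j-1}\sum_{i,k}(\partial_kh_i)\partial_k\partial_i .
\]
Define the symmetric matrix $\Sigma(x)=-Dw-Dw^{\mathsf T}-8Dh$, and write $a_I=a_{i_1}\cdots a_{i_{j-1}}$ for $I\in\tau^{j-1}$. By~\eqref{eq:G} and one more reordering,
\[
 \cG_\tau(n^j)\equiv-j\,n^{j-1}\sum_{i,k}\Sigma_{ik}\partial_i\partial_k\equiv j\sum_I\sum_{i,k}(\partial_ia_I)^*\,\Sigma_{ik}\,(\partial_ka_I).
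\]
Assumption~\ref{ass:C} gives $\|Dw+Dw^{\mathsf T}\|\leq4\kappa(1+|x|)$. Together with~\eqref{eq:convex} we obtain
\[
 \Sigma(x)\leq\kappa\big(4+4|x|-8\chi(|x|/\theta)|x|\big)\mathrm{Id}\leq12\kappa\theta\,\mathrm{Id}\qquad\text{for all }x .
\]
Hence the quadratic form of the last operator at $\psi$ is at most
\[
 12j\kappa\theta\sum_I\|\nabla a_I\psi\|^2\lesssim\kappa\theta\langle\psi,(1+n)^j\psi\rangle.\qedhere
\]
\end{proof}

Since $|\cT|$ may be as large as $sN$, we need local terms that act trivially on the vacuum. The generator $\cL_\tau$ does so up to a Gaussian tail, which we now remove. Let $P_\tau$ be the projection onto the vacuum $\Omega_\tau$ of $L^2(\R^\tau)$, and let $Q_\tau=1-P_\tau$, so that $Q_\tau\leq n_\tau$.

\begin{definition}
Let $\tilde\cL_\tau$ be the Lindblad generator with $\tilde G_\tau=Q_\tau G_\tau Q_\tau$ and $\tilde L_{\tau,i}=L_{\tau,i}Q_\tau$. Let $\tilde\cL$ be given by~\eqref{eq:L} with $\tilde\cL_\tau$ in place of $\cL_\tau$.
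\end{definition}

The operators $H$ of $\tilde\cL_\tau$ and $\cL_\tau$ are related by $\tilde H_\tau=Q_\tau H_\tau Q_\tau$.

\begin{lemma}\label{lem:local}
For $1\leq j\leq10$, $i\in\tau$ and every Schwartz function $\psi$,
\begin{align}
 (\tilde\cL_\tau-\cL_\tau^0)(n^j)&\leq C\omega\,n^j,\label{eq:local1}\\
 \|\tilde H_\tau-H_\tau\|+\|\tilde L_{\tau,i}-L_{\tau,i}\|&\leq M^Ce^{-\theta^2/8},\label{eq:local2}\\
 \|\tilde L_{\tau,i}\psi\|&\leq M^C\|n\psi\|,\label{eq:local3}\\
 \|(1+n)\tilde H_\tau\psi\|+\|(1+n)^2\tilde L_{\tau,i}\psi\|&\leq M^C\|n^3\psi\|.\label{eq:local4}
\end{align}
\end{lemma}

\begin{proof}
We drop the index $\tau$. Since $Qn^j=n^jQ=n^j$, we have $\tilde\cL(n^j)=Q\cL(n^j)Q$. By~\eqref{eq:loss} also $\cL^0(n^j)=Q\cL^0(n^j)Q$. So the left hand side of~\eqref{eq:local1} equals $Q\cG(n^j)Q$. Lemma~\ref{lem:commutator} and $(1+n)Q\leq2n$ now give~\eqref{eq:local1}.

Next, $\tilde L_i-L_i=-L_iP$ and $\tilde H-H=-PH-HP+PHP$. From $a_i\Omega=0$ and $G_w\Omega=0$ we compute
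\[
 L_i\Omega=\sqrt2h_i\Omega,\qquad H\Omega=-|h|^2\Omega,\qquad H^*\Omega=-\sum_i(2a_i^*+h_i)h_i\Omega .
\]
These functions vanish for $|x|<\theta$ and are bounded by $M^C\langle x\rangle^4e^{-|x|^2/4}$. This proves~\eqref{eq:local2}.

Finally, $L_i\in(1+\kappa)\Psi^2$ and $H\in(1+\kappa)^2\Psi^4$. Hence~\eqref{eq:local3} and~\eqref{eq:local4} follow from Lemma~\ref{lem:calculus} and $(1+n)Q\leq2n$.
\end{proof}

\begin{proposition}[Dimension-free moment bound]\label{prop:lyapunov}
Let $V=(1+\cN)^{10}$. There is a universal constant $C_0$ such that, on finite linear combinations of Hermite functions,
\[
 \tilde\cL V\leq(C_0\omega-1)V+M^C .
\]
\end{proposition}

\begin{proof}
We decompose
\[
 \tilde\cL V=\frac1s\sum_\tau(\tilde\cL_\tau-\cL_\tau^0)V+\sum_i\Lambda_i\cL_i^0V+[V,G_{Bx}]+[V,G_F].
\]
The operator $m_\tau=1+\cN-n_\tau$ is positive and acts only on the variables outside $\tau$. We expand $V=(n_\tau+m_\tau)^{10}$. Lindblad generators vanish on the identity, so~\eqref{eq:local1} gives
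\[
 (\tilde\cL_\tau-\cL_\tau^0)V\leq C\omega\sum_{j=1}^{10}\binom{10}jn_\tau^jm_\tau^{10-j}\leq10\,C\omega\,n_\tau(1+\cN)^9 .
\]
By~\eqref{eq:count}, the first sum in the decomposition is at most $C_0\omega V$. By~\eqref{eq:loss} and $\Lambda_i\geq1$, the second sum is at most $-2\cN(1+\cN)^9=-2V+2(1+\cN)^9$. The operator $G_{Bx}$ commutes with $\cN$. Finally,
\[
 \langle\psi,[V,G_F]\psi\rangle=\mathrm{Re}\big\langle a(F)\psi,\big((2+\cN)^{10}-(1+\cN)^{10}\big)\psi\big\rangle\lesssim|F|\langle\psi,(1+\cN)^{19/2}\psi\rangle,
\]
because $a(F)$ maps $\{\cN=k\}$ to $\{\cN=k-1\}$ with norm $|F|\sqrt k$. We conclude with the inequality $CMz^{19/2}\leq z^{10}+(CM)^{20}$ for $z\geq0$.
\end{proof}

\section{Truncated dynamics and quantum algorithm}\label{sec:algorithm}

\subsection{Construction of the truncated dynamics}

Let $K\geq1$ be an integer, let $\Pi$ be the projection onto $\cH_K=\{\cN\leq K\}$, and put $\Pi^\perp=1-\Pi$. We only solve equations on the finite-dimensional space $\cH_K$, so we never need to know that $\cL$ or $\tilde\cL$ generates an evolution. We write
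\[
 \tilde\cL_*\rho=\cR\rho+H\rho+\rho H^*+\sum_\alpha L_\alpha\rho L_\alpha^*,\qquad\cR=\sum_i\Lambda_i'(\cL_i^0)_* ,
\]
where from now on $\alpha=(\tau,i)$ and
\[
 L_\alpha=s^{-1/2}\tilde L_{\tau,i},\qquad G=\frac1s\sum_\tau\tilde G_\tau+G_{Bx+F},\qquad H=\frac1s\sum_\tau\tilde H_\tau+G_{Bx+F}.
\]
We collect the jump operators in the column $\bL\psi=\sum_\alpha L_\alpha\psi\otimes|\alpha\rangle$. The map $\cR$ preserves the set of operators supported in $\cH_K$.

\begin{lemma}\label{lem:leak}
For $\psi\in\cH_K$ we have
\[
 \|\bL\psi\|\leq M^CK\|\psi\|,\qquad\|\Pi^\perp\bL\psi\|\leq M^CK^{-2}\|V^{1/2}\psi\|,\qquad\|\Pi^\perp H\psi\|\leq M^CK^{-1/2}\|V^{1/2}\psi\| .
\]
\end{lemma}

\begin{proof}
The first bound follows from~\eqref{eq:local3} and~\eqref{eq:count}. We have $1+\cN\leq(1+n_\tau)m_\tau$, and $m_\tau$ commutes with $\tilde H_\tau$ and $\tilde L_{\tau,i}$. Hence~\eqref{eq:local4} and~\eqref{eq:count} give
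\begin{equation}\label{eq:sum}
 \frac1s\sum_\tau\Big(\|\cN\tilde H_\tau\psi\|^2+\sum_{i\in\tau}\|\cN^2\tilde L_{\tau,i}\psi\|^2\Big)\leq\frac{M^C}s\sum_\tau\|n_\tau^3(1+\cN)^2\psi\|^2\leq M^C\|V^{1/2}\psi\|^2 .
\end{equation}
This implies the second bound. For the third, let $\phi=\Pi^\perp\phi$ be a unit vector. Then
\[
 \langle\phi,\tilde H_\tau\psi\rangle=\langle Q_\tau\cN^{-1}\phi,\cN\tilde H_\tau\psi\rangle,\qquad\frac1s\sum_\tau\|Q_\tau\cN^{-1}\phi\|^2\leq\|\cN^{-1/2}\phi\|^2\leq\frac1K .
\]
The Cauchy--Schwarz inequality and~\eqref{eq:sum} bound the contribution of $\frac1s\sum_\tau\tilde H_\tau$. Moreover, $\Pi^\perp G_{Bx}\psi=0$ and $\|\Pi^\perp G_F\psi\|\lesssim K^{-1}|F|\,\|(1+\cN)^{3/2}\psi\|$.
\end{proof}

The initial wave function is $\psi_0=e^{G_y}\Omega=\Omega(\cdot-y)$. Its square is the density of $Y_0$. In this state $\cN$ has a Poisson distribution with mean $|y|^2/4$, so $\langle\psi_0,V\psi_0\rangle\leq M^C$.

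Let $\cB_t$ be the predual Lindblad generator on $\cH_K$ built from $\Pi G\Pi$ and the jump operators $\Pi L_\alpha\Pi$. The algorithm will simulate the equation
\begin{equation}\label{eq:sigma}
 \partial_t\sigma_t=(\cR+\cB_t)\sigma_t,\qquad\sigma_0=|\Pi\psi_0\rangle\langle\Pi\psi_0| .
\end{equation}
We write $\pi[\sigma](x)=\sigma(x,x)$ for the position density of an operator $\sigma$ on $\cH_K$. The symbol $\|\cdot\|_1$ denotes the trace norm of an operator and the total variation norm of a measure. Since $\int\varphi\,\pi[\sigma]=\tr(\varphi\sigma)$, we have $\|\pi[\sigma]\|_1\leq\|\sigma\|_1$.

\begin{proposition}\label{prop:truncation}
We have
\[
 \|\pi[\sigma_T]-\mathrm{Law}(Y_T)\|_1\leq M^C\big(K^{-1/2}+Ne^{-\theta^2/8}\big)e^{(C_0\omega-1)_+T}.
\]
\end{proposition}

\begin{proof}
We compare both sides with the solution of the absorbing equation
\[
 \partial_t\rho_t=\Pi(\tilde\cL_*\rho_t)\Pi,\qquad\rho_0=\sigma_0 .
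\]
Its right hand side is the sum of a map $\rho\mapsto A\rho+\rho A^*$ and a completely positive map, so $\rho_t\geq0$. In Steps 2 and 3 we prove estimates for $\rho=|\psi\rangle\langle\psi|$ with $\psi\in\cH_K$. They extend to $\rho_t$ by the spectral decomposition.

\emph{1. Moments.} Since $\rho_t$ is supported in $\cH_K$, only the jump terms contribute to $\tr(V\Pi^\perp\tilde\cL_*\rho_t)$. Thus
\[
 \partial_t\tr(V\rho_t)=\tr(\rho_t\tilde\cL V)-\sum_\alpha\tr(V\Pi^\perp L_\alpha\rho_tL_\alpha^*)\leq\tr(\rho_t\tilde\cL V).
\]
The same computation with $1$ in place of $V$ gives $\tr\rho_t\leq1$. By Proposition~\ref{prop:lyapunov} and Gronwall's lemma,
\begin{equation}\label{eq:moment}
 \sup_{t\leq T}\tr(V\rho_t)\leq M^Ce^{(C_0\omega-1)_+T}.
\end{equation}

\emph{2. Comparison with $\sigma$.} We have
\[
 (\cR+\cB_t)\rho-\Pi(\tilde\cL_*\rho)\Pi=\tfrac12\{\Gamma,\rho\},\qquad\Gamma=\Pi\bL^*\Pi^\perp\bL\Pi .
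\]
Lemma~\ref{lem:leak} gives $\|\Gamma\psi\|\leq\|\bL\Pi\|\,\|\Pi^\perp\bL\psi\|\leq M^CK^{-1}\|V^{1/2}\psi\|$. The propagators of~\eqref{eq:sigma} are quantum channels, so they contract the trace norm. Duhamel's formula yields
\[
 \|\sigma_T-\rho_T\|_1\leq M^CK^{-1}\int_0^T\tr(V\rho_t)\,\dd t .
\]

\emph{3. Comparison with $Y$.} By Lemma~\ref{lem:leak},
\[
 \|\tilde\cL_*\rho-\Pi(\tilde\cL_*\rho)\Pi\|_1\leq2\|\Pi^\perp H\psi\|\|\psi\|+2\|\Pi^\perp\bL\psi\|\|\bL\psi\|\leq M^CK^{-1/2}\tr(V\rho).
\]
By~\eqref{eq:local2}, \eqref{eq:local3} and $|\cT|\leq sN$,
\[
 \|\cL_*\rho-\tilde\cL_*\rho\|_1\leq M^CNe^{-\theta^2/8}\tr(V\rho).
\]
Let $\pi_t=\pi[\rho_t]$, which is $\mu$ times a polynomial of degree at most $2K$. Let $\cK^*$ be the adjoint of $\cK$ with respect to Lebesgue measure. For $\varphi\in C_c^\infty(\R^N)$, Lemma~\ref{lem:generator} gives
\[
 \int\varphi\,(\partial_t\pi_t-\cK^*\pi_t)\,\dd x=\tr\big(\varphi\,(\partial_t\rho_t-\cL_*\rho_t)\big).
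\]
Taking the supremum over $|\varphi|\leq1$, we obtain
\[
 \|\partial_t\pi_t-\cK^*\pi_t\|_1\leq M^C\big(K^{-1/2}+Ne^{-\theta^2/8}\big)\tr(V\rho_t).
\]
Also $\|\pi_0-\mathrm{Law}(Y_0)\|_1\leq2\|\Pi^\perp\psi_0\|\leq M^CK^{-1}$. The claim follows from Lemma~\ref{lem:stability}, Step~2 and~\eqref{eq:moment}.
\end{proof}

The errors in this proof add up over time without being amplified by the flow, because both comparisons use contractions.

\subsection{Construction of the circuit}

A block encoding of a matrix $A$ with normalization $\nu$ is a unitary whose upper left block is $A/\nu$. We use the following results of~\cite{GSLW}.
\begin{enumerate}[(a)]
\item Suppose that a matrix on at most $D$ qubits has at most $D$ nonzero entries in each row and column, of modulus at most $D$, and that the entries of a given row or column can be listed at cost $D$. Then it has a block encoding with normalization $D^C$ that can be implemented to accuracy $\eta$ at cost $(D/\eta)^C$.
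\item Block encodings can be added and multiplied. The normalizations are then added and multiplied, respectively.
\item Given a block encoding with normalization $\nu\geq1$ of an anti-Hermitian matrix $A$, the unitary $e^A$ can be implemented to accuracy $\eta$ with $(\nu/\eta)^C$ uses of it and polynomially many further gates.
\end{enumerate}

A \emph{readout} consists of at most $M$ distinct coordinates and, for each of them, a partition of $\R$ into at most $M$ intervals. Its value at $x\in\R^N$ is the list of the intervals that contain these coordinates of $x$.

\begin{proposition}\label{prop:circuit}
For every readout there is a quantum algorithm of cost $(KM)^C$ whose output law differs by at most $\frac1{2M}+M^CK^{-1/2}$ in $\|\cdot\|_1$ from the image of $\pi[\sigma_T]$ under the readout.
\end{proposition}

\begin{proof}
In this proof, ``polynomial'' means at most $(KM)^C$. The algorithm is a composition of polynomially many channels, so it suffices to implement each to an inverse polynomial accuracy. We encode $|\mathbf n\rangle\in\cH_K$ as the sorted list of its occupied sites, with repetitions and padded to length $K$. This takes $O(K\log(2N))$ qubits.

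\emph{1. The matrices.} Because of the projections $Q_\tau$, the operators $\tilde G_\tau$ and $\tilde L_{\tau,i}$ vanish on $|\mathbf n\rangle$ unless $\tau$ contains an occupied site. There are at most $sK$ such sets, and the oracle lists them. Each of these operators changes only the occupation numbers in $\tau$, for which there are at most $(K+1)^3$ possible values in $\cH_K$. Hence the columns of $\Pi\sum_\tau\tilde G_\tau\Pi$ and of $\Pi\bL\Pi$ have polynomially many nonzero entries. The same holds for the rows, in the first case by antisymmetry and in the second because the row index contains $\tau$.

The local matrix elements are integrals in at most three variables, involving Hermite functions of degree at most $K+1$ and the fields $w$ and $h$. The integrands have polynomial size and polynomial Lipschitz constants, and they are negligible outside a ball of polynomial radius. Riemann sums therefore compute them to inverse polynomial accuracy at polynomial cost.

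The matrix $\Pi G_{Bx}\Pi$ has at most $KM$ nonzero entries in each row and column. For the forcing, we write $\Pi a(F)^*\psi=|F|\,E(\psi\otimes F/|F|)$, where $E(|\mathbf n\rangle\otimes|i\rangle)=\Pi a_i^*|\mathbf n\rangle$. The matrix $E$ has at most one nonzero entry in each column and at most $K$ in each row. The same applies to $y$. By (a) and (b), the operators $\Pi G\Pi$, $\Pi\bL\Pi$ and $\Pi G_y\Pi$ have block encodings of polynomial cost, with normalizations bounded by a polynomial $\nu\geq1$.

\emph{2. The initial state.} We prepare $e^{\Pi G_y\Pi}\Omega$ by (c). Duhamel's formula gives
\[
 \|e^{\Pi G_y\Pi}\Omega-\Pi\psi_0\|\leq\int_0^1\|\Pi G_y\Pi^\perp e^{rG_y}\Omega\|\,\dd r\leq\frac{|y|\sqrt{K+1}}K\sup_{0\leq r\leq1}\|\cN e^{rG_y}\Omega\|\leq M^CK^{-1/2}.
\]

\emph{3. A short step of $\cB_t$.} We use the usual weak coupling to an ancilla, see for example~\cite{CW}. Let $A=\sum_\alpha\Pi L_\alpha\Pi\otimes|\alpha\rangle\langle0|$, where $|0\rangle$ is orthogonal to all $|\alpha\rangle$. For $\delta\leq\nu^{-2}$, let $\mathcal E_t$ be the channel that applies $e^{\delta\Pi G\Pi}$, adjoins $|0\rangle$, applies $e^{\sqrt\delta(A-A^*)}$ and discards the ancilla. It has polynomial cost by (c). In its Taylor expansion the odd powers of $\sqrt\delta$ vanish under the partial trace, so
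\[
 \|\mathcal E_t\sigma-\sigma-\delta\cB_t\sigma\|_1\lesssim\delta^2\nu^4\|\sigma\|_1 .
\]

\emph{4. The loss.} The map $\cR$ may have a very large norm, but its semigroup is explicit. With $p_i=e^{-2\Lambda_i'r}$, the channel $e^{r\cR}$ applies the isometry
\[
 |\mathbf n\rangle\mapsto\sum_{\mathbf k\leq\mathbf n}\prod_i\Big(\binom{n_i}{k_i}p_i^{k_i}(1-p_i)^{n_i-k_i}\Big)^{1/2}|\mathbf k\rangle\otimes|\mathbf n-\mathbf k\rangle
\]
and discards the second factor. We implement it by preparing the binomial amplitudes at the at most $K$ occupied sites and converting $(\mathbf n,\mathbf k)$ reversibly to $(\mathbf k,\mathbf n-\mathbf k)$.

\emph{5. The evolution.} We sample a Poisson process of rate $1/\delta$ on $[0,T]$, apply $\mathcal E_t$ at each of its points $t$, and run $e^{r\cR}$ in between. The averaged state solves
\[
 \partial_t\sigma=\cR\sigma+\delta^{-1}(\mathcal E_t\sigma-\sigma).
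\]
By Step~3 and Duhamel's formula, this evolution differs from~\eqref{eq:sigma} by at most $CT\delta\nu^4$, so an inverse polynomial $\delta$ suffices. Outside an event of any prescribed inverse polynomial probability, the number of points is polynomial and all gaps are at least inverse polynomial. We may then round the times to inverse polynomial accuracy. Indeed, $\Pi G\Pi$ has a polynomial Lipschitz constant in $t$, and $|e^{-zr}-e^{-zr'}|\leq|r-r'|/\min(r,r')$ for all $z\geq0$.

\emph{6. The measurement.} We move the occupation number of each coordinate of the readout reversibly into its own register $\mathbb C^{K+1}$. On this register we perform the measurement with effects $(\langle k|\mathbf 1_I|k'\rangle)_{k,k'\leq K}$, where $I$ runs through the partition. These matrices are computed by quadrature. A measurement of polynomial dimension with polynomially many outcomes has a circuit of polynomial size. For a state $\sigma$ on $\cH_K$, the joint outcome $(I_i)_i$ has probability $\tr(\sigma\prod_i\mathbf 1_{I_i}(x_i))$, as required.
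\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{theorem}[Sampling]\label{thm:sampling}
Suppose that Assumption~\ref{ass:C} holds. For every readout there is a quantum algorithm that samples its value at $Y_T$ up to an error $1/M$ in total variation. With universal constants $C,c_0>0$, its cost is at most
\begin{enumerate}[i.]
\item $M^C$, if $\kappa^2\log(NM)\leq c_0$;
\item $M^C\exp\big(C\zeta(\zeta+\sqrt{\log N})\big)$ with $\zeta=\kappa(1+T)$, for every value of $\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\ell=\log(NM)$. By Propositions~\ref{prop:truncation} and~\ref{prop:circuit}, the cost is $(KM)^C$ and the error is at most
\begin{equation}\label{eq:error}
 \frac1{2M}+M^{C_1}\big(K^{-1/2}+Ne^{-\theta^2/8}\big)e^{(C_0\omega-1)_+T}.
\end{equation}
The constants $C_0$ and $C_1$ do not depend on the choice of $\theta$ and $K$.

In case i.\ we take $\theta^2=8(C_1+3)\ell$ and $K=\lceil M^{2(C_1+3)}\rceil$. If $c_0$ is small enough, then $C_0\omega=C_0(\kappa\theta+\kappa^2)\leq1$. So~\eqref{eq:error} is at most $\frac1{2M}+2M^{-3}\leq\frac1M$.

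In case ii.\ we use
\[
 C_0\omega T\leq C_0(\zeta\theta+\zeta^2)\leq\theta^2/16+C_2\zeta^2,
\]
with a universal constant $C_2$, and we take
\[
 \theta^2=16\big((C_1+3)\ell+C_2\zeta^2\big),\qquad K=\big\lceil M^{2(C_1+3)}e^{2C_0\omega T}\big\rceil .
\]
Then~\eqref{eq:error} is again at most $1/M$. The bound on the cost follows from
\[
 \omega T\lesssim\zeta\sqrt\ell+\zeta^2\lesssim\zeta\sqrt{\log N}+\zeta^2+\log M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We pass to $Y$ by Lemma~\ref{lem:rescale} and put $T'=\lambda T$. For $y=F=0$, the law of $Y_{T'}$ is $\mu$ by Lemma~\ref{lem:stability}. By Girsanov's theorem, the law of the path $Y$ for general $y,F$ has a density with respect to the law for $y=F=0$. The second moment of this density is at most $\exp(|y|^2+T'|F|^2/2)$. The Cauchy--Schwarz inequality therefore gives
\[
 \mathbb P(|Y_i(T')|>r)\leq2\exp(M^C-r^2/4).
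\]
Now $u(X(T))$ is a monomial of degree $d$ in $Y_{T'}$ with coefficient at most $M^d$. From here on the constants depend on $d$. We cut off its variables at height $M^C$ and round them to a grid of mesh $M^{-C'}$. This produces a function of a readout that is bounded by a power of $M$ and whose expectation is within $\varepsilon/3$ of $\E[u(X(T))]$.

We apply Theorem~\ref{thm:sampling} with a sufficiently large power of $M$ in place of $M$, so that the sampling error contributes at most $\varepsilon/3$. This changes $\log(NM)$ by at most a constant factor. By Chebyshev's inequality, an average over polynomially many independent runs has the required accuracy.
\end{proof}

\section{Examples}\label{sec:examples}

In the first two examples, $M$ bounds the parameters as in Theorem~\ref{thm:main}, and $\ell=\log(NM)$.

\begin{example}[Equations without damping]
Following~\cite{BBZZZ}, consider
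\[
 \dd X=c(X,X)\,\dd t+\sqrt q\,\dd W,
\]
where $X(0)$ is Gaussian with mean $\xi$ and covariance $p\,\mathrm{Id}$, with $p^{\pm1}\leq M$. We assume that $c$ satisfies Assumption~\ref{ass:A} with all $\lambda_i=1$. The algorithm of~\cite{BBZZZ} carries the factor $\exp(2|\xi|^2/p)$.

As in that work, we put $Y=X/\sqrt{p+qt}$. In the time variable $r=\frac12\log(1+qt/p)$ this process solves
\[
 \dd Y=\Big(-Y+\frac2q(pe^{2r})^{3/2}c(Y,Y)\Big)\dd r+\sqrt2\,\dd W .
\]
So Assumption~\ref{ass:C} holds with $\kappa=4sJ(p+qT)^{3/2}/q$ and a power of $M$. For $p=q$, Theorem~\ref{thm:sampling} gives polynomial cost whenever $qs^2J^2(1+T)^3\ell$ is below a universal constant. Expectations of monomials follow as in the proof of Theorem~\ref{thm:main}.
\end{example}

\begin{example}[Discrete nonlinear Schr\"odinger equation]
Let $A$ be a sparse Hermitian $N\times N$ matrix and let $J\geq1$. On $\mathbb C^N=\R^{2N}$ we consider the cubic equation
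\[
 \dd Z_j=\big(-Z_j-\mathrm i(AZ)_j-\mathrm iJ|Z_j|^2Z_j\big)\dd t+\sqrt q\,(\dd W_j+\mathrm i\,\dd W_j').
\]
The initial condition is a unit vector plus independent Gaussian noise of variance $q/2$ in every real coordinate. Then $Y=\sqrt{2/q}\,Z$ solves~\eqref{eq:Y} with $s=1$, $|y|^2=2/q$ and the local fields $v(z)=-\frac{\mathrm i}2Jq|z|^2z$ on $\mathbb C=\R^2$.

We multiply $v$ by $1-\chi(|z|/R)$, where $R\geq1$. The result is still divergence free and tangent to circles, and it satisfies Assumption~\ref{ass:C} with $\kappa\lesssim JqR$. The solution is unchanged until some $|Y_j|$ reaches $R$.

If the modified equation is started from $\mu$, it is stationary. It\^o's formula and Doob's inequality then give $\E\sup_{t\leq T}e^{|Y_j(t)|^2/8}\leq M^C$. By a union bound and the Cauchy--Schwarz inequality, the probability of reaching $R$ from the actual initial condition is at most
\[
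 \big(e^{2/q}NM^Ce^{-R^2/8}\big)^{1/2}.
\]
This is below $1/M$ for $R^2=C(q^{-1}+\ell)$, and then $\kappa^2\lesssim J^2q(1+q\ell)$. Hence we can sample readouts of $Z(T)$ at polynomial cost whenever $qJ^2\ell$ is below a universal constant.
\end{example}

\begin{example}[A forced Euler top]\label{ex:lower}
We prove Theorem~\ref{thm:lower} by the state discrimination argument of~\cite{CY,Liu}. Let $N=3$, $\lambda_i=1$, $b=0$, $f=(3,0,0)$ and
\[
 c(x,x)=(-2x_2x_3,\ x_1x_3,\ x_1x_2).
\]
Take $\xi^\pm=(3,\pm\delta,\pm\delta)$ with $\delta=(48q)^{3/10}<1/2$. The noiseless solutions are $\bar x=(m,\pm z,\pm z)$, where
\[
 \dot m=3-m-2z^2,\qquad\dot z=(m-1)z .
\]
While $z\leq1/2$, we have $m\in[5/2,3]$. So $z$ first reaches $1/2$ at a time $T\leq\frac23\log(1/\delta)$.

Let $D=X-\bar x$. The identity $x\cdot c(x,x)=0$ and its polarization give, for $t\leq T$,
\[
 D\cdot\big(c(X,X)-c(\bar x,\bar x)\big)=-\bar x\cdot c(D,D)\leq\tfrac72|D|^2 .
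\]
By It\^o's formula, $\partial_t\E|D|^2\leq5\E|D|^2+3q$. Since $\E|D(0)|^2=3q/2$, we get
\[
 \E|D(T)|^2\leq3q\,\delta^{-10/3}=\tfrac1{16}.
\]
Hence $\pm\E[X_2(T)]\geq1/4$, and an estimate with error $1/5$ distinguishes $\xi^+$ from $\xi^-$.

These two vectors have the same norm, and they can be prepared by unitaries at distance $O(\delta)$ in operator norm. After $k$ calls, the two final states of any algorithm are at distance $O(k\delta)$. Success with probability $2/3$ therefore requires $k\gtrsim\delta^{-1}\gtrsim q^{-3/10}$. For small $q$ this example falls under Theorem~\ref{thm:main}.i, so its complexity is $q^{-\Theta(1)}$.
\end{example}

\appendix
\section{Auxiliary estimates}

On $\R^r$ with $r\leq3$, let $\Psi^m$ be the set of operators $\sum_{|\alpha|\leq m}g_\alpha\partial^\alpha$ with $g_\alpha\in S^{m-|\alpha|}$. We write $O\in\eta\Psi^m$ if the finitely many seminorms of the coefficients that enter our estimates are $\lesssim\eta$. We only use boundedly many products, of bounded degree. This is why finitely many derivatives suffice in Assumption~\ref{ass:C}.

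\begin{lemma}\label{lem:calculus}
The following statements hold, with bounds in terms of finitely many seminorms.
\begin{enumerate}[i.]
\item $\Psi^m\Psi^{m'}\subset\Psi^{m+m'}$ and $[\Psi^m,\Psi^{m'}]\subset\Psi^{m+m'-1}$. If $g\in S^2$, then $[\Psi^m,g]\subset\Psi^m$.
\item If $O\in\Psi^m$, then $\|O\psi\|\lesssim\|(1+n)^{m/2}\psi\|$.
\item If $O\in\Psi^{2j}$, then $|\langle\psi,O\psi\rangle|\lesssim\langle\psi,(1+n)^j\psi\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Leibniz rule, $(g\partial^\alpha)(g'\partial^\beta)$ is a linear combination of the terms $g(\partial^\gamma g')\partial^{\alpha+\beta-\gamma}$ with $\gamma\leq\alpha$. In such a term, the order of the coefficient and the number of derivatives both drop by $|\gamma|$. The terms with $\gamma=0$ cancel in a commutator. If $\beta=0$ and $g'\in S^2$, the remaining terms have fewer than $m$ derivatives and total degree at most $m+2-2|\gamma|\leq m$. This proves~i.

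Part ii.\ holds because $x^\beta\partial^\alpha$ is a polynomial of degree $|\alpha|+|\beta|$ in the $a_i$ and $a_i^*$.

For iii., consider a term $g\partial^\alpha$. If $|\alpha|\leq j$, its form is bounded by a constant times $\|\langle x\rangle^j\psi\|\,\|\langle x\rangle^{j-|\alpha|}\partial^\alpha\psi\|$. Otherwise we write $\alpha=\alpha'+\alpha''$ with $|\alpha''|=j$ and integrate by parts, which gives the bound $\|\partial^{\alpha'}(\bar g\psi)\|\,\|\partial^{\alpha''}\psi\|$. In both cases each factor is the norm of an operator in $\Psi^j$ applied to $\psi$, so ii.\ applies.
\end{proof}

\begin{lemma}\label{lem:stability}
Suppose that Assumption~\ref{ass:C} holds. Let $\pi_t/\mu$ be a polynomial of bounded degree whose coefficients are continuously differentiable in $t$. Then
\[
 \|\pi_T-\mathrm{Law}(Y_T)\|_1\leq\|\pi_0-\mathrm{Law}(Y_0)\|_1+\int_0^T\|\partial_t\pi_t-\cK^*\pi_t\|_1\,\dd t .
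\]
In particular, if $y=F=0$, then $Y_t\sim\mu$ for all $t$.
\end{lemma}

\begin{proof}
Let $v=\sum_\tau v_\tau$, and let $Y^R$ solve~\eqref{eq:Y} with $v$ replaced by $v^R=(1-\chi(|x|/R))v$. This drift has bounded derivatives. Let $\varphi\in C_c^\infty$ with $|\varphi|\leq1$. The function $\varphi_t(x)=\E[\varphi(Y_T^R)\mid Y_t^R=x]$ is a classical solution of the backward equation, its first and second derivatives in $x$ are bounded, and $|\varphi_t|\leq1$. Integration by parts gives
\[
 \partial_t\int\varphi_t\pi_t\,\dd x=\int\varphi_t\Big(\partial_t\pi_t-\cK^*\pi_t-\dv\big((v-v^R)\pi_t\big)\Big)\dd x .
\]
As $R\to\infty$ with $N$ fixed, the divergence term tends to zero in $L^1$, uniformly in $t$, because $\pi_t$ has Gaussian decay. Moreover $\mathbb P(Y_T^R\neq Y_T)\to0$, because $Y$ does not explode. We integrate in $t$, let $R\to\infty$ and take the supremum over $\varphi$. For the last claim we take $\pi_t=\mu$ and use $\dv((Bx+v)\mu)=0$.
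\end{proof}

\end{document}
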